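\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\II}{\mathrm{II}}
\newcommand{\wG}{\widetilde G}
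\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic Normal Hyperbolicity of Waves]
{Generic Normal Hyperbolicity and the Stability Index of
Multi-Dimensional Standing, Traveling, and Rotating Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability theory of nonlinear waves rests on the hypothesis that the only neutral
modes of a wave are those forced by symmetry. We prove that this hypothesis is generic
for reaction--diffusion systems $\partial_tu=D\Delta u+f(u)$ with at least two species,
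on the whole space, a flat cylinder, or a flat torus of dimension at most three.
The domain and the diffusion coefficients are arbitrary and fixed; only the
$x$-independent kinetics is varied. For a dense $G_\delta$ set of $f$, the center
subspace of every standing, traveling, or rotating wave with stable end states equals
the tangent space of its Euclidean group orbit. No gradient structure, smallness, or
symmetry is assumed. As a consequence, the characteristic Fredholm determinant of every
localized wave vanishes at zero to exactly the order dictated by symmetry, and the
corresponding derivative gives the stability index. The proof views the kinetics as a
control acting on the Cauchy data carried by the level sets of one component of the wave.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A basic question about a wave of the reaction--diffusion system
\begin{equation}\label{1.1}
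\partial_tu=D\Delta u+f(u),\qquad u\in\bbR^n,
\end{equation}
is whether its linearization $L$ decides its stability. Euclidean symmetry always puts
spectrum of $L$ on the imaginary axis. The wave is called {\it normally hyperbolic} if
there is no other spectrum there, algebraic multiplicities included. This property is
assumed in the theorems on orbital stability and on the interaction of waves
\cite{BL08}, \cite{He81}, \cite{Sa02}, \cite{ZM09}, and its failure is the starting
point of their bifurcation theory \cite{SSW97}.

The same hypothesis underlies the {\it stability index}, the sign of the first nonzero
derivative of the Evans function at the origin \cite{Ev75}, \cite{PW92}.
Gesztesy, Latushkin, and Zumbrun \cite{GLZ08}, building on \cite{GLM07}, extended this
index to several dimensions by means of $2$-modified Fredholm determinants (see
\cite{GZL26} for recent work with such determinants). Their formulas produce the
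derivative whose order is suggested by symmetry. They carry information only if this
derivative is nonzero, and for a multi-dimensional wave of large amplitude this can
rarely be checked except by computation.

Our main result, Theorem \ref{main}, is that {\it for generic $f$, all waves of
\eqref{1.1} with stable end states are normally hyperbolic}. It holds for $n\ge2$ and
every positive diagonal $D$, on $\bbR^d$ and on every flat cylinder or torus with
$d\le3$. Thus a single perturbation of the kinetics removes fold, symmetry-breaking,
drift, and Hopf degeneracies from all spots, fronts, rotating patterns, and periodic
patterns at once. The consequence for the stability index is Theorem \ref{index}.

For equivariant vector fields in finite dimensions, the corresponding statement is part
of Field's version of the Kupka--Smale theorem \cite{Fi80}. For parabolic equations,
generic hyperbolicity of equilibria is known when the perturbation may depend on $x$;
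see \cite{BBV17}, \cite{BJR19}, \cite{BP97}, \cite{JR10}. Such perturbations do not
preserve the Euclidean symmetry of \eqref{1.1}. For $f=f(u)$, the scalar equation on an
interval was treated in \cite{BC84}, \cite{SW84}. In higher dimensions this class is so
small that generic transversality of connecting orbits is false \cite{Po99}.
The closest results known to us concern gradient systems with $D=I$.
Joly and Risler \cite{JR23} prove generic transversality of the profiles of fronts and
standing pulses on the line, and Risler \cite{Ri23} does so for radial solutions within
the radial class. Both are theorems on ordinary differential equations, in a setting
without oscillatory modes.

There are two difficulties in several dimensions. First, a perturbation $h(u(x))$ cannot
be localized in $x$; for two species in $\bbR^3$ it is constant along curves. The usual
verification of the hypothesis of the Sard--Smale theorem \cite{Sm65} is therefore
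unavailable. Second, $h(u(x))$ has every symmetry of the wave, yet it must move
non-real eigenvalues whose eigenfunctions break these symmetries.

We proceed as follows. If a degeneracy cannot be removed, then a certain integral over
the level sets $\{u_1=c\}$ vanishes. For generic $f$ this identity can be differentiated
with respect to $f$, and so can each of its consequences. Rapidly oscillating variations
of $f$ act as impulses on the Cauchy data along a level set. Together with
differentiation in $c$, they generate an algebra of identities containing enough
differential invariants of the level sets to determine these up to congruence. This
forces every neutral mode to be an infinitesimal rigid motion.

Several ideas are borrowed. Generating new directions from brackets of impulses and a
drift is the mechanism behind the Chow--Rashevskii theorem and the Goh conditions of
control theory \cite{AS04}. Congruence is detected by Cartan's method \cite{Ol95}.
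The step from a vanishing trace to a vanishing kernel is in the spirit of Petri's
condition in Wendl's equivariant transversality theory \cite{We23}.

{\bf Plan of the paper.}
Section \ref{s2} states the results. Section \ref{s3} gives an abstract
transversality lemma, which Section \ref{s4} applies to oscillating perturbations.
Section \ref{s5} constructs the algebra of identities, and Section \ref{s6} treats
the geometry of level sets. The proof is completed in Section \ref{s7}.

\section{Waves, Normal Hyperbolicity, and the Stability Index}\label{s2}

\begin{hypothesis}\label{h2.1}
Let $M=\bbR^{d_0}\times(\bbR^{d-d_0}/\Lambda)$, where $1\le d\le3$, $0\le d_0\le d$,
and $\Lambda$ is a lattice in $\bbR^{d-d_0}$. Let $n\ge2$ and
$D=\diag(D_1,\dots,D_n)$ with all $D_i>0$.
\end{hypothesis}

We identify functions on $M$ with $\Lambda$-periodic functions on $\bbR^d$, and subsets
of $M$ with their lifts. Let $\fe$ be the algebra of Killing fields of $\bbR^d$, acting
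as derivations, and $\fg\subset\fe$ that of $M$.

\begin{definition}
Let $f\in C^\infty(\bbR^n,\bbR^n)$. A {\em wave} is a pair $(u,K)$, with $K\in\fg$ and
$u\in C^2(M,\bbR^n)$ nonconstant, such that
\begin{equation}\label{2.1}
D\Delta u+Ku+f(u)=0,
\end{equation}
and such that on each end of $M$, if any, $u$ tends to a zero $u_\infty$ of $f$ for which
the eigenvalues of $f'(u_\infty)-\xi D$ have negative real part for all $\xi\ge0$.
\end{definition}

Then $u(e^{-tK}x)$ solves \eqref{1.1}. The condition on the end states says precisely
that the essential spectrum avoids the imaginary axis.

After an isometry, $K$ lies in one of two abelian algebras $\fa$. Either $\fa$ is the
algebra of translations, or $K$ has nonzero rotational part and $\fa$ consists of the
rotations about, and translations along, a fixed axis. Put
$\cX^m=\{\varphi\in H^{m+2}\mid Y\varphi\in H^m\text{ for }Y\in\fa\}$ and
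\[
L=D\Delta+K+f'(u),\qquad L_\mu=L-\mu D\quad(\mu\ge0),
\]
with domain $\cX^0$ in $L^2(M)$. If $\varrho$ is a finite-dimensional orthogonal or
unitary representation of $\Lambda$, a function is {\it $\varrho$-periodic} if
$F(x+\lambda)=\varrho(\lambda)F(x)$.

\begin{lemma}\label{l2.3}
Let $(u,K)$ be a wave.\\
$(i)$ For $\Re z\ge0$, $L_\mu-z\colon\cX^m\to H^m$ is Fredholm of index zero, and it is
invertible except for finitely many $z$. The same holds for the adjoint, on
$\varrho$-periodic functions, and on the functions invariant under a compact group of
isometries preserving $u$ and $K$.\\
$(ii)$ The corresponding generalized eigenfunctions, and $u-u_\infty$, decay
exponentially on each end together with all their derivatives.\\
$(iii)$ $L(Yu)=[K,Y]u$ for $Y\in\fe$.
\end{lemma}
\begin{proof}
These facts are standard (cf.\ \cite{BL08}, \cite{He81}), and we recall the reasons.
Let $L_\infty=D\Delta+K+f'(u_\infty)$. The self-adjoint operators $\Delta$ and $iK$
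commute, and
\begin{equation}\label{2.2}
\big|(f'(u_\infty)-\xi D+i\eta-z)^{-1}\big|\le C(1+\xi+|i\eta-z|)^{-1}
\end{equation}
for $\xi\ge0$, $\eta\in\bbR$, $\Re z\ge0$. Hence $L_\infty-\mu D-z$ is invertible. It
stays invertible, with consistent inverses, when a small bounded potential is added and
a weight $e^{\epsilon\langle x\rangle}$ with $|\epsilon|$ small is introduced. Cutting off
a bounded solution far out on an end gives $(ii)$.

If $M$ has one end, $(L-L_\infty)(L_\infty-\mu D-z)^{-1}$ is compact and tends to zero in
norm as $|z|\to\infty$, $\Re z\ge0$. Otherwise $K$ is a translation, $L_\mu$ is
sectorial, and a parametrix is obtained by patching. In both cases the analytic Fredholm
theorem gives $(i)$. Applying $Y$ to \eqref{2.1} gives $(iii)$.
\end{proof}

The {\it center space} of $L$ is the sum of its generalized eigenspaces for eigenvalues
on $i\bbR$. Since $\ad K$ has imaginary spectrum, it contains
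$\cT_u=\{Yu\mid Y\in\fg\}$. The wave is {\it normally hyperbolic} if the center space
is the complexification of $\cT_u$. We give $C^\infty(\bbR^n,\bbR^n)$ its usual
Fr\'echet topology.

\begin{theorem}\label{main}
Assume Hypothesis \ref{h2.1}. The set of $f\in C^\infty(\bbR^n,\bbR^n)$ for which every
wave on $M$ is normally hyperbolic is a dense $G_\delta$.
\end{theorem}

For a wave with a single end state $u_\infty$ define, as in \cite[Sect.\ 4]{GLZ08},
\[
\cF_2(z)={\det}_2(I-\cK(z)),\qquad
\cK(z)=(z-L_\infty)^{-1}\big(f'(u)-f'(u_\infty)\big).
\]

\begin{theorem}\label{index}
Let $f$ belong to the set in Theorem \ref{main}, and let $(u,K)$ be any wave with a single
end state. Then the imaginary zeros of $\cF_2$, with multiplicities, are the eigenvalues
of $Yu\mapsto[K,Y]u$ on $\cT_u$. If $K$ is a translation or zero, the only imaginary zero
is $z=0$, its order is exactly $k=\dim\cT_u$, and
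\[
\sgn\cF_2^{(k)}(0)=(-1)^{n_+},
\]
where $n_+$ counts the eigenvalues of $L$ in $\Re z>0$ with algebraic multiplicity.
\end{theorem}
\begin{proof}
By \eqref{2.2} and $d\le3$, $\cK(z)$ is Hilbert--Schmidt, analytic near $\Re z\ge0$, and
tends to zero as $z\to+\infty$. The order of a zero of $\cF_2$ equals its algebraic
multiplicity as an eigenvalue of $L$ \cite{BEG20}, \cite{LS10}. Now use
Lemma \ref{l2.3}\,$(iii)$, noting that $\ad K$ is nilpotent for a translation $K$.
Finally, $\cF_2$ is real on $[0,\infty)$, $\cF_2(+\infty)=1$, and non-real eigenvalues
occur in pairs.
\end{proof}

\begin{remark}
The proof uses $n\ge2$ in Sections \ref{s4} and \ref{s5}, and $d\le3$ chiefly in
Section \ref{s6}. We make no claim about scalar equations, higher dimensions, domains
with boundary, or time-periodic modulations of waves.
\end{remark}

\section{A General Transversality Lemma}\label{s3}

Let $V$ be a finite-dimensional Euclidean space with an orthogonal representation
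$\varrho$ of $\Lambda$. Besides \eqref{2.1} we consider
\begin{gather}
L_\mu\varphi=N\varphi,\label{3.1}\\
L_\mu^*\psi=N^\top\psi,\qquad
L^*\chi+\langle\psi,f''(u)(\varphi,\cdot\,)\rangle=0.\label{3.2}
\end{gather}
Here $N$ is an endomorphism of $V$ commuting with $\varrho$. The functions $\varphi$ and
$\psi$ are $\varrho$-periodic, with values in $V\otimes\bbR^n$ and $V^*\otimes\bbR^n$,
and $\chi\colon M\to\bbR^n$. For $y\in V$ we write $\psi^y=\langle\psi,y\rangle$.

A {\it system} is \eqref{2.1}, or \eqref{2.1} and \eqref{3.1}, or all three of
\eqref{2.1}, \eqref{3.1}, \eqref{3.2}. Its unknown $U$ consists of those of
$u,K,\varphi,N,\psi,\chi$ that occur, and of finitely many real parameters that do not
enter the equations. We take $K\in\fa$ and $\varphi,\psi,\chi\in\cX^m$. For $u$ and for
the left-hand side of \eqref{2.1}, the spaces $\cX^m$ and $H^m$ are enlarged by smooth
functions constant on each end. We may also require $u$, $K$, and \eqref{2.1} to be
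invariant under a given compact group $G$ of isometries normalizing $\fa$.

A solution is {\it admissible} if $(u,K)$ is a wave, $\fa$ is the algebra attached to
$K$, and $N$ has imaginary spectrum. At such a solution the linearized system is
triangular up to finite rank, so it is Fredholm by Lemma \ref{l2.3}. Its kernel does not
depend on $m$.

A {\it test functional} is either $\tr N$ or an integral
\begin{equation}\label{3.3}
J(U)=\int_{\{u_1=c\}\subset\bbR^d}\omega\,j\,dS .
\end{equation}
Here $c\in\bbQ$, and $j$ is a polynomial with rational coefficients in $x$, the
parameters, $|\nabla u_1|^{-1}$, and the unknown functions and their derivatives.
The function $\omega$ is taken from a countable dense subset of $C_0^\infty(\bbR^d)$ which
contains, for each compact subset of $M$, a function whose $\Lambda$-translates add up to
one there. The functional is defined when $c$ is a regular value of $u_1$ on the support
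of $\omega$, and it is of class $C^k$ if $m$ is large.

We fix a countable list of systems, to be specified in Subsection \ref{s7.2}.
Call $f$ {\it regular} if it is real analytic and has the following property.
For each system in the list, each admissible solution $U$, and each
$h\in C^\infty(\bbR^n,\bbR^n)$, the system linearized in the direction $\dot f=h$ has a
solution $\dot U$ such that
\begin{equation}\label{3.4}
dJ(U)\dot U=0\quad\text{for every test functional $J$ with $J(U)=0$.}
\end{equation}

\begin{lemma}\label{l3.1}
Regular $f$ are dense in $C^\infty(\bbR^n,\bbR^n)$.
\end{lemma}
\begin{proof}
Let $\mathfrak F$ be the Fr\'echet space of entire maps that are real on $\bbR^n$. It is
dense in $C^\infty$. Fix a system, finitely many test functionals, a polynomial map $h$
with rational coefficients, and $k\ge0$. Append the equations $J=0$ to the system and
write the result as $\bbE(U,f)=0$, with $m$ so large that $\bbE$ is of class $C^{k+1}$.
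Let $Z$ be the set of zeros $(U,f)$, $f\in\mathfrak F$, at which $\partial_U\bbE$ is
Fredholm and both
\[
\partial_U\bbE\quad\text{and}\quad
(\dot U,\epsilon)\mapsto\partial_U\bbE\,\dot U+\epsilon\,\partial_f\bbE\,h
\]
have kernel of dimension $k$. The two dimensions agree exactly when
$\partial_f\bbE\,h$ is not in the range of $\partial_U\bbE$.

By upper semicontinuity of these dimensions, $Z$ is locally closed. Near a point of $Z$,
Lyapunov--Schmidt reduction places the zeros of $\bbE$ in a continuous graph over the
product of a compact ball and an open subset of $\mathfrak F$. Hence the projection of
$Z$ to $\mathfrak F$ is an $F_\sigma$.

Restrict now to a line $f+\epsilon h$. Near a point of $Z$, the zeros $(U,\epsilon)$ lie in
a $k$-dimensional $C^{k+1}$ manifold. At each point of $Z$ its tangent space is the
second kernel above, on which $d\epsilon=0$. By Sard's theorem, the projection of $Z$
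meets the line in a null set. So this projection has empty interior and is meager.

Take $f$ outside these countably many meager sets, and let $U$ be admissible. For each
finite set of functionals vanishing at $U$, the required $\dot U$ exists for all rational
polynomials $h$. It then exists for all smooth $h$, because the range of
$\partial_U\bbE$ is closed. For fixed $h$ the solution sets form a directed family of
nonempty finite-dimensional affine spaces, so they have a common point.
\end{proof}

\section{High-Frequency Perturbations of the Kinetics}\label{s4}

The following is assumed until the end of Subsection \ref{s7.1}.

\begin{hypothesis}\label{h4.1}
$f$ is regular and $(u,K,\varphi,N,\psi,\chi)$ is an admissible solution of a listed
system \eqref{2.1}, \eqref{3.1}, \eqref{3.2}, with $V=0$ allowed. The component $u_1$ is
nonconstant, every translation preserving $u$ lies in $\Lambda$, and $y\mapsto\psi^y$ is
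injective. The field $K$ is invariant under the group $G$ of isometries of $M$ that
preserve $u$.
\end{hypothesis}

All the functions in Hypothesis \ref{h4.1} are real analytic by elliptic regularity.
Let $\wG$ be the group of isometries of $\bbR^d$ preserving $u$. It normalizes $\Lambda$,
so $G=\wG/\Lambda$. Its Lie algebra $\fs=\{Y\in\fe\mid Yu=0\}$ contains no nonzero
translation.

Put $\theta=u_1$ and $v=(u_2,\dots,u_n)$. By Sard's theorem there is an open interval
$I\subset\theta(M)$, away from the end values of $\theta$, such that $\theta$ is a proper
submersion on $\Omega=\theta^{-1}(I)$. We call $\Sigma_c=\{\theta=c\}$, $c\in I$, the
{\it leaves}, and write
\[
q=|\nabla\theta|,\quad s=1/q,\quad P=q^2/2,\quad \nu=s\nabla\theta,\quad
\II=\nabla_\Sigma\nu,\quad H=\tr\II,\quad p_j=\tr\II^j .
\]

\subsection{Cauchy data and impulses}
Let $A=\bbR\oplus V$ be the commutative algebra with $V\cdot V=0$. Smooth functions
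extend to $A$ by first-order Taylor expansion. The identities of calculus and
differential geometry remain valid for $A$-valued objects, since their $V$-parts are
first variations of the ordinary identities.

Put $\bu=u+\varphi$ and $\bpsi=(\chi,\psi)$. Their components take values in $A$ and in
the $A$-module $A^*=\bbR\oplus V^*$. Extend $N_i=N+\mu D_i$ by zero on $\bbR$ to a
derivation of $A$, let it act on $A^*$ by minus the transpose, and set $T_i=N_i-K$.
With $\partial_i=\partial/\partial u_i$, the system becomes
\begin{equation}\label{4.1}
D_i\Delta\bu_i-T_i\bu_i+f_i(\bu)=0,\qquad
D_i\Delta\bpsi_i+T_i\bpsi_i+\sum_k\partial_if_k(\bu)\bpsi_k=0 .
\end{equation}
The level set $\{\bu_1=c\}$ is parametrized by $\bx=x-s\varphi_1\nu$, $x\in\Sigma_c$.
Its {\it Cauchy data} are $\bx$ and the values at $\bx$ of
\[
\bq=|\nabla\bu_1|=1/\bs,\qquad \bv,\qquad\partial_\nu\bv,\qquad
\bpsi_2,\qquad\partial_\nu\bpsi_2,
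\]
where $\partial_\nu$ refers to the normal $\bs\nabla\bu_1$.
For a smooth map $g(u_2,\dots,u_n)\in\bbR^n$, the {\it impulse} $\delta^g$ is the
variation of the Cauchy data which fixes $\bx,\bv,\bpsi_2$ and satisfies
\begin{equation}\label{4.2}
\delta^g\partial_\nu\bu_i=-\frac{\bs\,g_i(\bv)}{D_i}\quad(1\le i\le n),\qquad
\delta^g\partial_\nu\bpsi_2=-\frac{\bs}{D_2}\sum_k\partial_2g_k(\bv)\bpsi_k .
\end{equation}
Note that $\partial_\nu\bu_1=\bq$.

\begin{lemma}\label{l4.2}
Let $j$ be a real polynomial in $s$, $\nu$, the components of the Cauchy data, and their
tangential derivatives.\\
$(i)$ If $c$ is rational and $j$ vanishes on an open piece of $\Sigma_c$, then the functions
$\delta^gj$ on this piece, for all $g$, span a finite-dimensional space.\\
$(ii)$ If $\omega$ is as in \eqref{3.3} and $\int_{\Sigma_c}\omega j\,dS=0$ for all $c$ in
an open interval, then $\int_{\Sigma_c}\omega\,\delta^gj\,dS=0$ for these $c$ and all $g$.
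In particular, if $j=0$ on $\Omega$, then $\delta^gj=0$ on $\Omega$.
\end{lemma}
\begin{proof}
We regard the coefficients of $j$ as parameters, so that its integrals at rational levels
are test functionals. Let $c_0\in I\cap\bbQ$, let $\rho\in C_0^\infty(I)$ equal one near the
levels under consideration, and put
\[
h_\tau(u)=-\tau\rho(u_1)\sin(\tau(u_1-c_0))\,g(u_2,\dots,u_n),\qquad\tau\to\infty .
\]
Linearize \eqref{4.1} in the direction $h_\tau$, keeping $K$, $N$, and the parameters fixed.
On the product of an amplitude with the sine or cosine of $\tau(\bu_1-c_0)$, the
linearized operators act as $-\tau^2D\bq^2+O(\tau)$. As $\bq$ is invertible, there is a
formal solution in descending powers of $\tau$, with amplitudes supported in $\Omega$.
The source in the equation for $\dot\bpsi_1$ is of order $\tau^2$, and all other sources
are of order $\tau$. Since $D$ and the $T_i$ act diagonally, the term $\dot\bpsi_1$ of
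order one does not affect the leading term of $\dot\bpsi_2$. Where $\rho=1$, the leading
terms are therefore
\[
\dot\bu_i\sim-\frac{\sin\tau(\bu_1-c_0)}{\tau D_i}\,\bs^2g_i(\bv),\qquad
\dot\bpsi_2\sim-\frac{\sin\tau(\bu_1-c_0)}{\tau D_2}\,\bs^2
\sum_k\partial_2g_k(\bv)\bpsi_k .
\]
The phase is constant on $\{\bu_1=c\}$. Hence the Cauchy data at level $c$ vary by
$\cos(\tau(c-c_0))\,\delta^g+O(1/\tau)$, together with all their tangential derivatives.

Let $\dot U_\tau$ be the exact solution satisfying \eqref{3.4}. By the Fredholm property,
it differs from a long truncation of the formal solution by an element of the kernel of
the linearized system plus $O(1/\tau)$ in $\cX^m$. Let $J$ range over the vanishing
integrals $\int_{\Sigma_c}\omega j\,dS$, and let $\cW$ be the finite-dimensional space of
families $(dJ(U)W)_J$ with $W$ in that kernel. Then the family
\begin{equation}\label{4.3}
\Big(\cos(\tau(c-c_0))\int_{\Sigma_c}\omega\,\delta^gj\,dS\Big)_J
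\end{equation}
is, on each finite set of indices, within $O(1/\tau)$ of $\cW$. Replacing $\tau$ by
$\tau+2\pi k!$ and letting $k\to\infty$, we see that \eqref{4.3} lies in $\cW$ for every
$\tau$. The space $\cW$ does not depend on $g$ or $\tau$. Taking $c_0=c$ gives $(i)$.
A nonzero continuous function of $c$, multiplied by all these cosines, spans an
infinite-dimensional space, and this gives $(ii)$.
\end{proof}

\subsection{First consequences}
We speak of {\it Case I} if $\nabla_\Sigma v\equiv0$, which includes $d=1$, and of
{\it Case II} otherwise. In Case II, $\nabla_\Sigma v\ne0$ on a dense open subset of
$\Omega$, by analyticity.

\begin{lemma}\label{l4.3}
$(i)$ Let $\xi=\psi^y$, or $\xi=\chi$ if $V=0$. If $\xi_2\equiv0$, then $\xi\equiv0$.
If $\varphi_1\equiv0$, then $\varphi\equiv0$.\\
$(ii)$ In Case I, either $d=1$, or $M=\bbR^d$, $u$ is radial, and $K=0$.\\
$(iii)$ In Case II, let $O\subset\Omega$ be open in $\bbR^d$. For a dense set of
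$c\in\theta(O)$, every $Y\in\fe$ tangent to $\Sigma_c\cap O$ lies in $\fs$, and
$\psi_2^y$ vanishes on $\Sigma_c\cap O$ only for $y=0$.
\end{lemma}
\begin{proof}
$(i)$ Apply Lemma \ref{l4.2}\,$(ii)$ to $\partial_\nu\xi_2$ and to the $V$-part of $\bq$,
respectively. This gives $\sum_k\partial_2g_k(v)\xi_k=0$ and
$\sum_{k\ge2}\partial_kg_1(v)\varphi_k=0$ on $\Omega$ for all $g$.

$(ii)$ Let $d\ge2$. Locally $v$ is a function of $\theta$, so
$\nabla_\Sigma(s\partial_\nu u_2)=0$. The impulse with $g_1=0$, $g_2=1$ yields
$\nabla_\Sigma s=0$. Thus the leaves are parallel and $q$ is locally a function of
$\theta$. By \eqref{2.1}, so is $H+K\cdot\nu/D_1$. Since $K\cdot\nu$ is constant on
normal lines, the first two normal derivatives of this function are $-p_2$ and $2p_3$.
Hence the leaves have constant principal curvatures. They are locally parallel
hyperplanes, coaxial cylinders, or concentric spheres, and $u$ shares their symmetries.
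As $\fs$ contains no translation, $u$ is radial. A nonconstant radial function has no
periods, and $K$ is $O(d)$-invariant, hence zero.

$(iii)$ We may shrink $O$ to a box with connected leaves on which $\nabla_\Sigma v\ne0$.
We use the following observation: {\it if the map
$g_1\mapsto\alpha_0g_1(v)+\alpha_1\cdot(\nabla g_1)(v)$, with continuous coefficients on
$\Sigma_c\cap O$, has finite rank, then $\alpha_0=0$ and $\alpha_1=0$.} Indeed, near a
point where a coefficient is nonzero, $v$ takes infinitely many values, and the $1$-jets
of $g_1$ at finitely many of them can be prescribed.

Let $\mathfrak t_c$ be the space of $Y\in\fe$ tangent to $\Sigma_c\cap O$. Its dimension is
locally constant for $c$ in a dense open set. Let $Y_c\in\mathfrak t_c$ be a smooth section
there. Differentiating $Y_c\theta=0$ along $s\nu$, and using $\partial_\nu(Y\theta)=Yq$ for
Killing fields, gives
\[
Y_c'\cdot\nu=Y_cs\quad\text{on }\Sigma_c\cap O .
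\]
For rational $c$, Lemma \ref{l4.2}\,$(i)$ shows that $g_1\mapsto Y_c(s^3g_1(v))$ has finite
rank. Hence $Y_cs=0$ and $Y_cv=0$, for all $c$ by continuity. It follows that
$Y_c'\in\mathfrak t_c$, so $\mathfrak t_c$ is locally constant. Its elements annihilate $u$
on an open set, and therefore lie in $\fs$.

Similarly, let $y_c$ be a smooth section of the spaces
$\{y\mid\psi_2^y=0\text{ on }\Sigma_c\cap O\}$. Then
$s\partial_\nu\psi_2^{y_c}+\psi_2^{y_c'}=0$ on the leaf, so
\[
g_1\mapsto D_1^{-1}s^3g_1(v)\,\partial_\nu\psi_2^{y_c}
-D_2^{-1}s^2\partial_2g_1(v)\,\psi_1^{y_c}
\]
has finite rank for rational $c$. Thus $\partial_\nu\psi_2^{y_c}=0$, and
$\psi_2^{y_c'}=0$ on the leaf. These spaces are again locally constant, so
$\psi_2^{y_c}\equiv0$, and $y_c=0$ by $(i)$.
\end{proof}

\section{An Algebra of Integral Identities}\label{s5}

We call the solution in Hypothesis \ref{h4.1} an {\it obstruction} if
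\begin{equation}\label{5.1}
\int_M\sum_k\langle\bpsi_k,h_k(\bu)\rangle\,dx
=\int_M\big(\chi\cdot h(u)+\langle\psi,h'(u)\varphi\rangle\big)\,dx=0
\end{equation}
for all smooth $h$ vanishing near the end states.

In this section all geometric quantities are those of the $A$-valued leaves in $M$,
and we drop the boldface except in $\bx$ and $\bpsi$. The operators $\nabla$ and $\dv$
are tangential. Put
\[
w_i=-\nu\cdot(N_i\bx+K),\qquad T_i^\parallel=N_i-(N_i\bx+K)\cdot\nabla,\qquad
\kappa=w_1/D_1-H .
\]
On restriction to a leaf, $T_i=T_i^\parallel+w_i\partial_\nu$.

An {\it expression} is a scalar local function of $\bx$ and $P$, independent of the
parametrization. It is built from $w_i$, $\II$, and smooth functions of $P$ by sums,
products, contractions, tangential derivatives, and the $T_i^\parallel$.
It is {\it geometric} if $P$ does not occur.

Let $\cB$ be the smallest algebra of expressions that contains $1$, the $p_j$ with
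$j\ge2$, and the contractions $\II^j:\nabla^2p_i$ with $j=1,2$, $i=2,3$, and that is
closed under
\[
(b,b')\mapsto\nabla b\cdot\nabla b',\qquad(b,b')\mapsto\II(\nabla b,\nabla b').
\]
Its elements are Euclidean invariants of a hypersurface. They do not involve $K$ or $N$.

\begin{theorem}\label{t5.1}
There is an algebra $\cD$ of tangential operators with geometric coefficients which
contains $\cB$ and $\kappa$, and which contains, up to added multiplication operators,
\begin{equation}\label{5.2}
\Delta_\Sigma-D_2^{-1}T_2^\parallel,\qquad
\nabla b\cdot\nabla,\qquad\II(\nabla b,\nabla\,\cdot\,)\qquad(b\in\cB),
\end{equation}
such that every obstruction satisfies
\begin{equation}\label{5.3}
\int_{\Sigma_c}\big\langle\bpsi_2,\,Q\,F(b_1,\dots,b_k,P,v)\,dS\big\rangle=0
\end{equation}
for all $c\in I$, $Q\in\cD$, $b_i\in\cB\cup\{\kappa\}$, and smooth $F$.
\end{theorem}
\begin{proof}
Call a pair of expressions $(a,b)$ {\it null} if
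\[
\int_{\Sigma_c}\langle\bpsi_2,a\,dS\rangle
+\langle\partial_\nu\bpsi_2,b\,dS\rangle=0\qquad\text{for all }c\in I .
\]
By \eqref{5.1} with $h=(0,\rho(u_1),0,\dots,0)$ and the coarea formula, $(s,0)$ is null.

{\it Step 1. Operations that preserve null pairs.}
As $c$ increases, the leaf moves with normal speed $s$. By \eqref{4.1},
\begin{equation}\label{5.4}
\begin{aligned}
&\partial_cP=q\kappa-f_1/D_1,\qquad\partial_c\bpsi_2=s\partial_\nu\bpsi_2,\qquad
\partial_c\,dS=sH\,dS,\\
&\partial_c\partial_\nu\bpsi_2=-\dv(s\nabla\bpsi_2)-sH\partial_\nu\bpsi_2
-\frac s{D_2}\Big(T_2\bpsi_2+\sum_k\partial_2f_k\,\bpsi_k\Big).
\end{aligned}
\end{equation}
The terms containing $f$ form exactly the impulse \eqref{4.2} with $g=f(c,\cdot)$.

For a smooth function $\gamma(P)$, let $\delta_\gamma$ be the derivation of expressions
induced by $\delta_\gamma\bx=\gamma'(P)\nu$ and $\delta_\gamma P=\gamma(P)\kappa$.
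For any linear operator $Q$ on expressions, define operators on pairs by
\[
Z_\gamma=\begin{pmatrix}\delta_\gamma+H\gamma'&-\Theta_\gamma\\
\gamma'&\delta_\gamma-w_2\gamma'/D_2\end{pmatrix},\qquad
X_Q=\begin{pmatrix}0&Q\\0&0\end{pmatrix},
\]
where $\Theta_\gamma b=\dv(\gamma'\nabla b)-D_2^{-1}(T_2^\parallel-Hw_2)(\gamma'b)$.
The transpose of $T_2^\parallel$ on a closed leaf is $-T_2^\parallel+Hw_2$. Indeed,
$N_2\,dS=\dv(N_2\bx+K)\,dS$, and one integrates by parts. Hence \eqref{5.4} shows that
the $c$-derivative of the integral of $(a,b)$ is the integral of $Z_q(a,b)$, where
$q=\sqrt{2P}$, plus its variation under an impulse.

Suppose $(a,b)$ is null and only Laurent polynomials in $q$ occur in it. By
Lemma \ref{l4.2}\,$(ii)$, all its impulses vanish, so $Z_q(a,b)$ is null.
The impulse $g=(1,0,\dots,0)$ shows that $\partial_P(a,b)$ is null, where $\partial_P$ is
the derivation induced by adding a constant to $P$. The impulse $g=(0,u_2,0,\dots,0)$
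shows that $X_s(a,b)$ is null.

Now $[\partial_P,Z_\gamma]=Z_{\gamma'}$ and $[\partial_P,X_{m(P)}]=X_{m'(P)}$. The
$P$-derivatives of $q$, and those of $s$, span dense subspaces of $C^\infty$ on each
compact interval in $(0,\infty)$. Let $\mathfrak A$ be the associative algebra generated
by all $Z_\gamma$ and $X_{m(P)}$ with $\gamma,m$ smooth. Approximating each factor of a
product, we conclude that $W(s,0)$ is null for every $W\in\mathfrak A$.

{\it Step 2. The operators $Q$ with $X_Q\in\mathfrak A$.}
Let $\cP$ be the set of these operators, and $\cM\subset\cP$ the set of multiplications by
expressions. Write $Z,\delta,\Theta$ for $Z_\gamma,\delta_\gamma,\Theta_\gamma$ with
$\gamma(P)=P$, so that $\delta$ moves the leaf with unit speed. Since
$X_QZX_{Q'}=X_{QQ'}$, both $\cP$ and $\cM$ are algebras, and $\cM$ contains all
functions of $P$. Since $X_1WX_1=X_{W_{21}}$, the lower left entry of each
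$W\in\mathfrak A$ lies in $\cP$. Put
\[
\hat\delta=\delta+\tfrac12(H-w_2/D_2),\qquad\eta=\tfrac12(H+w_2/D_2).
\]
The diagonal entries of $Z$ are $\hat\delta\pm\eta$, and matrix multiplication gives
\begin{gather*}
(Z^2)_{21}=2\hat\delta,\qquad(Z^3)_{21}=3\hat\delta^2+(\delta\eta)+\eta^2-\Theta,\\
(ZZ_\gamma)_{21}=\delta_\gamma+(H-\eta)\gamma'+\hat\delta\circ\gamma' .
\end{gather*}
Thus $\cP$ contains $\hat\delta$ and $\hat\Theta=\Theta-(\delta\eta)-\eta^2$. It also
contains each $\delta_\gamma$ up to a multiplication operator.

Taking commutators, we see that $\cM$ is stable under all $\delta_\gamma$. For
$m,m'\in\cM$ it contains $[[\hat\Theta,m],m']=2\nabla m\cdot\nabla m'$. It then contains
$\II(\nabla m,\nabla m')$ as well, because $\delta$ changes the inverse metric by $-2\II$.

Next, $\kappa=\delta_1P\in\cM$, where $\delta_1$ corresponds to $\gamma=1$. We have
$\delta w_i=0$ and $\delta_\gamma\II=-\nabla^2\gamma'(P)-\gamma'(P)\II^2$. Therefore
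$\delta\kappa=p_2$ and $\delta p_j=-jp_{j+1}$, so $p_j\in\cM$ for $j\ge2$. From
$\delta_\gamma p_{j+1}\in\cM$ we obtain $\II^j:\nabla^2(P^k)\in\cM$ for $j,k\ge1$.

For geometric $m$, let $\partial^m$ be the derivation with $\partial^m\bx=0$ and
$\partial^mP=m$. Then $\partial^\kappa=\delta_1$ and
$[\delta,\partial^m]=\partial^{\delta m-\kappa m}$. So $\cM$ is stable under $\partial^m$ for
\[
m=\kappa,\qquad m=p_2-\kappa^2,\qquad m=-2p_3-3\kappa p_2+\kappa^3 .
\]
Applying $k$ of these derivations to $\II^j:\nabla^2(P^k)$ gives
$\II^j:\nabla^2m\in\cM$ for every polynomial $m$ in $\kappa,p_2,p_3$.
Hence $\cB\subset\cM$.

Let $\cD\subset\cP$ be generated by $\cB$, $\kappa$, $\hat\Theta$, and the operators
$[\hat\delta,[\hat\Theta,b]]$ with $b\in\cB$. Up to multiplication operators,
\[
[\hat\Theta,b]=2\nabla b\cdot\nabla,\qquad
[\hat\delta,[\hat\Theta,b]]-[\hat\Theta,\delta b]=-4\II(\nabla b,\nabla\,\cdot\,).
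\]
So $\cD$ consists of tangential operators with geometric coefficients and contains
\eqref{5.2} in the stated sense.

{\it Step 3. Dependence on $v$.}
For $Q\in\cD$, the pair $X_{QF(P)q}Z(s,0)=(QF(P),0)$ is null. In Step 1 it is approximated by
null pairs, polynomial in $q^{\pm1}$, whose second entry is also zero. Apply to these the
impulse $g=(g_1(v),0,\dots,0)$, which acts on them only through
$\delta^gP=-g_1(v)/D_1$, and pass to the limit. As $Q$ does not involve $P$, this gives
\eqref{5.3} for the function $F'(P)g_1(v)$. Polynomials in the $b_i$ can be absorbed in
$Q$, and \eqref{5.3} follows by density.
\end{proof}

\section{Congruence and Rigidity of Level Sets}\label{s6}

We now evaluate the elements of $\cB$ on the real leaves. They become $G$-invariant analytic
functions on $\Omega$. Where the principal curvatures $k_i$ are distinct, $e_i$ denotes
a unit principal direction.

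\subsection{Invariants separate orbits}

\begin{lemma}\label{l6.1}
There are $\beta=(\beta_1,\dots,\beta_r)\in\cB^r$ and a nonempty open $G$-invariant set
$\cU\subset\Omega$ with the following properties.\\
$(i)$ $\pi=(\theta,\beta)$ is a submersion on $\cU$, and each fiber is a single
$G$-orbit.\\
$(ii)$ Finitely many of the functions $\theta$, $P$, $v$, $b\in\cB$ form a map under which
$\cU$ and $\Omega\setminus\cU$ have disjoint images.\\
$(iii)$ In Case II, the $k_i$ are distinct and nonzero on $\cU$, and one of two
alternatives holds. Either each $e_i\beta$ has a nowhere vanishing component; or, in the
{\em rotational case}, $d=3$, $\beta\in\{p_2,p_3\}$, $e_1\beta\ne0$, and $e_2\beta\equiv0$.
In the rotational case $\fs=\bbR Y$ with $Y$ a nowhere vanishing multiple of $e_2$ on
$\cU$, and for each $x\in\cU$ the reflection in the plane through $x$ orthogonal to $e_2$
belongs to $\wG$.
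\end{lemma}
\begin{proof}
If $u$ is radial and $d\ge2$, take $r=0$ and let $\cU$ be a component of $\Omega$. The
function $p_2$ determines the radius. We next treat Case II, and $d=1$ at the end.

By Lemma \ref{l4.3}\,$(iii)$, no open set is foliated by leaves with constant principal
curvatures, since $v$ would be constant on them. Nor is any open set foliated by leaves
each tangent to some translation. For $d=3$, a complete flat surface in $\bbR^3$ is a
cylinder over a plane curve \cite{HN59}, so the analytic function $q^4k_1k_2$ does not
vanish identically. Hence the $k_i$ are distinct and nonzero on a dense open set.

Let $r+1$ be the maximal rank on $\Omega$ of the maps $(\theta,b_1,b_2,\dots)$, $b_j\in\cB$,
and choose $\beta$ attaining it. Then $r\ge1$, and if $r=1$ we can take
$\beta\in\{p_2,p_3\}$. The map $\pi$ is proper over $I\times\bbR^r$. By the theorems of
Sard and Ehresmann there is a ball $B$ of regular values such that $\pi^{-1}(B)$ is a
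nonempty finite union of {\it sheets}, each fibered over $B$ with connected fibers.
By maximality of $r$, each $b\in\cB$ is a function of $\pi$ on each sheet. We may assume
that the $k_i$ are distinct and nonzero on one reference sheet. After shrinking $B$, each
sheet either carries the same functions of $\pi$ as the reference sheet, for all
$b\in\cB$, or is separated from it by $\pi$ and one $b$. Let $\cU'$ be the union of the
sheets of the first kind.

The $p_j$, $j\ge2$, determine the $k_i$. Locally the $k_i$ are smooth functions of
$p_2,p_3$; for $d=3$ the Jacobian is $6k_1k_2(k_2-k_1)\ne0$. The two bilinear operations
on $\cB$ then determine the products $(e_i\beta_j)(e_i\beta_l)$. Shrinking $B$ again,
either $e_i\beta\equiv0$, or a fixed component of $e_i\beta$ never vanishes. In the latter
case we orient $e_i$ to make that component positive. In the former, both orientations are
allowed. Now the $e_i\beta$ and the $k_i$ are functions of $\pi$ on $\cU'$. By the
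Codazzi equations the connection coefficients of the frame are
\begin{equation}\label{6.1}
\pm\frac{e_2k_1}{k_1-k_2},\qquad\pm\frac{e_1k_2}{k_1-k_2},
\end{equation}
so they are functions of $\pi$ too.

Along the integral curves of $\sum t_ie_i$ with constant $t_i$, the position, the frame
$(e_i,\nu)$, and $\beta$ therefore obey a closed, Euclidean invariant system of ordinary
differential equations. We conclude:
\begin{itemize}
\item[$(*)$] {\it If $x,x'\in\cU'$ and $\pi(x)=\pi(x')$, the isometry taking a frame at
$x$ to a frame at $x'$ maps the leaf near $x$ onto the leaf near $x'$ and preserves $\beta$.}
\end{itemize}
Moving $x'$ along the fiber, we see that each vector tangent to a fiber is the value of
a Killing field tangent to the leaf. By Lemma \ref{l4.3}\,$(iii)$ and continuity, this
field lies in $\fs$. So $P$ and $v$ are also functions of $\pi$ on each sheet of $\cU'$.
Shrink $B$ as before, and let $\cU$ consist of the sheets on which these functions agree
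with those of the reference sheet. Then $(ii)$ holds.

Let $x,x'\in\cU$ lie in one fiber, at level $c_0$. Extend them to curves $x(c),x'(c)$ over
the segment $(c,\beta(x))$, and let $\sigma_c$ be the isometries given by $(*)$. They
preserve $u$ and the normal speed $s$ on the leaf. Differentiating
$\sigma_c(\Sigma_c)\subset\Sigma_c$ near $x$ shows that $\sigma_c^{-1}\sigma_c'$ is tangent
to $\Sigma_c$, and so lies in $\fs$. Hence $\sigma_{c_0}^{-1}\sigma_c\in\wG$. It follows
that $u\circ\sigma_{c_0}=u$ on an open set, that is, $\sigma_{c_0}\in\wG$.
This proves $(i)$.

In the rotational case, the same argument with $x'=x$ and the two orientations of $e_2$
gives the reflection. The elements of $\fs$ are tangent to the one-dimensional fibers and
preserve the frame field, so $\dim\fs=1$.

For $d=1$, take $r=0$ and select the sheets by $P$ and $v$. The argument with $\sigma_c$
applies, and it gives $\sigma_c'=0$.
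\end{proof}

\subsection{Infinitesimal rigidity}

\begin{hypothesis}\label{h6.2}
The representation $\varrho$ extends to an orthogonal representation of $\wG$ commuting
with $N$, for which $\varphi,\psi$ are equivariant, and $\chi$ is invariant. The space
$V$ is not a direct sum of two nonzero subspaces invariant under $\wG$ and $N$.
\end{hypothesis}

Let $a$ be an element of $\cB$, or $\kappa$, $P$, or a component of $v$. On $\cU$ we have
$a=\bar a(\theta,\beta)$ with $\bar a$ analytic. On the $A$-valued leaf at level $c$, the
difference $a-\bar a(c,\beta)$ therefore takes values in $V$. This defines an analytic,
$\wG$-equivariant function
\[
R_a\colon\cU\to V .
\]
In the rotational case $\wG$ maps $Y$ to $\pm Y$, so Hypothesis \ref{h6.2} implies that
\begin{equation}\label{6.2}
d\varrho(Y)^2\ \text{ is a scalar on }V .
\end{equation}
In the radial case it implies that only one degree $l$ of spherical harmonics occurs.

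\begin{lemma}\label{l6.3}
Assume Hypothesis \ref{h6.2}, and let $R_a=0$ for all $a\in\cB$, for $a=P$, and for the
components of $v$. Then each scalar $V$-component of $\varphi$ equals $Yu$ for some
$Y\in\fe$.
\end{lemma}
\begin{proof}
{\it Case I.} Put $z=s\varphi_1$. Then $R_P=q^2\partial_\nu z$ and
$R_{u_k}=\varphi_k-z\partial_\nu u_k$. So $\varphi=z\partial_\nu u$ with
$\partial_\nu z=0$. For $d=1$ this is the claim. In the radial case $z$ is a spherical
harmonic of degree $l$, and the first component of \eqref{3.1} reads
\[
Nz=-D_1\big(\mu+(l-1)(l+d-1)|x|^{-2}\big)z .
\]
Hence $z=0$ or $l=1$, as required.

{\it Case II.} Fix a scalar $V$-component, still denoted $\varphi$, and let
$u^\epsilon=u+\epsilon\varphi$. On the level sets of $u_1^\epsilon$, locally in $\cU$, the
relations $a=\bar a(c,\beta)$ hold up to $O(\epsilon^2)$, with all derivatives. So the
$k_i$, and each $e_i\beta$ that does not vanish at $\epsilon=0$, are the same functions of
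$(c,\beta)$ as before, up to $O(\epsilon^2)$.

In the rotational case we must also show that $e_2\beta=O(\epsilon^2)$. Write
$e_2\beta=\epsilon\alpha+O(\epsilon^2)$. The invariants $\II^j:\nabla^2\beta$, $j=1,2$,
determine
\[
\nabla^2\beta(e_2,e_2)=e_2e_2\beta\pm\frac{(e_1k_2)(e_1\beta)}{k_1-k_2}.
\]
The left-hand side and the last term are unchanged functions of $(c,\beta)$ up to
$O(\epsilon^2)$. Hence $e_2\alpha=0$. Collecting all components, $\alpha$ is a
$V$-valued function with $0=Y\alpha=d\varrho(Y)\alpha$. If $d\varrho(Y)\ne0$, then
$\alpha=0$ by \eqref{6.2}. If $d\varrho(Y)=0$, then $u^\epsilon$ is constant along the
fibers of $\pi$, locally. It is then locally invariant under the reflections of
Lemma \ref{l6.1}\,$(iii)$, and again $\alpha=0$.

By \eqref{6.1}, the ordinary differential equations used for $(*)$ are now unchanged up to
$O(\epsilon^2)$. Choose points $x_\epsilon(c)$ on the perturbed leaves, smoothly in
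$(\epsilon,c)$, at which $\beta$ has a fixed value. Let $\sigma_{\epsilon,c}$ take the frame
at $x_0(c)$ to the frame at $x_\epsilon(c)$. On $\Sigma_c$ near $x_0(c)$ we obtain
\[
u^\epsilon\circ\sigma_{\epsilon,c}=u+O(\epsilon^2),\qquad
|\nabla u_1^\epsilon|\circ\sigma_{\epsilon,c}=q+O(\epsilon^2).
\]
With $Y_c=-\partial_\epsilon\sigma_{\epsilon,c}|_{\epsilon=0}$, this says that
$\varphi=Y_cu$ and $\partial_\nu(\varphi_1-Y_cu_1)=0$ there. Differentiate the first
identity along $s\nu$ and use the second. This gives $Y_c'u_1=0$ on the leaf, so
$Y_c'\in\fs$ by Lemma \ref{l4.3}\,$(iii)$. Hence $\varphi=Y_{c_0}u$ on an open set, and
therefore everywhere.
\end{proof}

\section{Generic Normal Hyperbolicity}\label{s7}

\subsection{Obstructions come from symmetries}\label{s7.1}

\begin{theorem}\label{t7.1}
Assume Hypotheses \ref{h4.1} and \ref{h6.2}, and suppose \eqref{5.1} holds. If $V=0$,
then $\chi=0$. If $V\ne0$, each scalar $V$-component of $\varphi$ equals $Yu$ for some
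$Y\in\fe$.
\end{theorem}
\begin{proof}
Fix a fiber of $\pi$ in $\cU$, at level $c$. By Lemma \ref{l6.1}\,$(ii)$ there is a smooth
function $\zeta$ of finitely many invariants which equals one near their value on this
fiber and vanishes near their values on $\Sigma_c\setminus\cU$. In \eqref{5.3} we may
multiply $Q$ on the left by any polynomial in $\beta$. Since the fibers are $G$-orbits,
every $G$-invariant integrand in \eqref{5.3} that is supported in $\cU$ and is obtained
below must vanish pointwise.

If $V=0$, the choice $F=\zeta$ gives $\chi_2=0$ on $\cU$. So $\chi=0$ by
Lemma \ref{l4.3}\,$(i)$.

Let $V\ne0$ and take $F=\zeta\,(a-\bar a(c,\beta))=\zeta R_a$. This function is
$V$-valued, so $\chi$ drops out and only the real parts of $dS$ and of the coefficients
of $Q$ matter. We obtain
\begin{equation}\label{7.1}
\langle\psi_2,QR_a\rangle=0\quad\text{on }\cU,\qquad Q\in\cD .
\end{equation}
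We shall verify the hypothesis of Lemma \ref{l6.3}.

{\it Case II.} Each $e_i$ with $e_i\beta\ne0$ is a combination, with smooth coefficients,
of the fields $\nabla_\Sigma\beta_j$ and $\II\nabla_\Sigma\beta_j$. Fix $x\in\cU$ and
consider on its leaf the analytic function
\[
\Phi(x')=\langle\psi_2(x),R_a(x')\rangle .
\]
By \eqref{5.2}, \eqref{7.1}, and induction on the order, all derivatives of $\Phi$ along
these $e_i$ vanish at $x$. Outside the rotational case it follows that $\Phi=0$ near $x$.

In the rotational case it follows that $\Phi=0$ on the $e_1$-curve through $x$. This
curve is fixed by the reflection in Lemma \ref{l6.1}\,$(iii)$. By equivariance $\Phi$ is
even under the reflection, so $Y\Phi=0$ on the curve as well. By \eqref{6.2},
$Y^2\Phi$ is a constant multiple of $\Phi$. Hence again $\Phi=0$ near $x$.

Thus $\langle\psi_2(x),R_a(x')\rangle=0$ for all $x,x'$ in a connected piece of a leaf in
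$\cU$. Lemma \ref{l4.3}\,$(iii)$, applied with $y=R_a(x')$, gives $R_a=0$.

{\it Case I.} On equivariant $V$-valued functions on a leaf, the first operator in
\eqref{5.2} acts as $-N/D_2$ plus a real scalar. So \eqref{7.1} yields
\begin{equation}\label{7.2}
\langle\psi_2,N^jR_a\rangle=0,\qquad j\ge0 .
\end{equation}
Restrict to a normal segment in $\cU$, and let $V_0\subset V$ be the space fixed by its
pointwise stabilizer in $\wG$. Then $R_a$ takes values in $V_0$ and $\psi_2$ in $V_0^*$.
The values of $\psi_2$ span $V_0^*$. Indeed, if $y\in V_0$ annihilates them, then
$\psi_2^y\equiv0$, by analyticity and because a nonzero zonal harmonic does not vanish at
its pole. So $y=0$ by Lemma \ref{l4.3}\,$(i)$.

By Hypothesis \ref{h6.2}, the ring $\bbR[N]$ is local. In the radial case $V$ is the tensor
product of the harmonics of degree $l$ with $V_0$. So $V_0$ is indecomposable over
$\bbR[N]$, and therefore cyclic. The same holds if $d=1$ and $\Lambda$ acts by $\pm1$,
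since then $\wG$ acts by scalars. In these cases $V_0^*$ is cyclic too. By Nakayama's
lemma, $\psi_2(x)$ generates it for a dense set of $x$, and \eqref{7.2} gives $R_a=0$.

There remains $d=1$ with $\Lambda$ acting by non-real eigenvalues. If $\wG=\bbZ$, then
$V=V_0$ is a cyclic $\bbC[N]$-module. If $\wG$ is infinite dihedral, $V$ is a sum of two
cyclic $\bbR[N]$-modules. In either case $V^*$ has at most two generators over $\bbR[N]$.
Modulo the maximal ideal, $\psi_2$ is thus an analytic curve spanning a space of dimension
at most two over $\bbR$ or $\bbC$. So $\psi_2(x)$ and $\partial_\nu\psi_2(x)$ generate
$V^*$ for a dense set of $x$. By \eqref{5.4}, $\partial_cR_P$ is a combination of
$R_P$, $R_\kappa$, and the $R_{u_k}$ with real coefficients. Differentiating \eqref{7.2}
therefore gives $\langle\partial_\nu\psi_2,N^jR_P\rangle=0$, and so $R_P=0$. Hence
$\varphi_1=zu_1'$ with $z\in V$ constant. This function is $\Lambda$-periodic, so $z=0$.
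Then $\varphi=0$ by Lemma \ref{l4.3}\,$(i)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s7.2}

{\it Step 1. The set is a $G_\delta$.}
A wave fails to be normally hyperbolic exactly when \eqref{3.1}, with $\mu=0$ and trivial
$\varrho$, has an admissible solution with linearly independent $V$-components and
$\dim\cT_u<\dim V$. For fixed $\fa$ and $V$ these conditions define a locally closed set of
pairs $(U,f)$. As in Lemma \ref{l3.1}, its projection to $C^\infty$ is an $F_\sigma$.

By Lemma \ref{l3.1}, it now suffices to show that each wave of a regular $f$ is normally
hyperbolic.

{\it Step 2. Removing translation symmetries.}
Let $\Gamma$ be the group of translations preserving $u$. Since $u$ is nonconstant and has
limits at the ends, $\Lambda\subset\Gamma\subset\bbR^{d-d_0}$. The wave descends to
$M'=\bbR^d/\Gamma$, which again satisfies Hypothesis \ref{h2.1}. The compact group
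$\Gamma/\Lambda$ commutes with $L$. So the center space is spanned by functions
$e^{ik\cdot x''}\phi(x')$, where $x''$ lies in the identity component of $\Gamma$ and $x'$
in its orthogonal complement. Here $\phi$ is $\varrho_0$-periodic for a character
$\varrho_0$ of the lattice of $M'$, and lies in the center space of $L_\mu$ on $M'$, with
$\mu=|k|^2$.

We rename $M'$ as $M$, and order the components so that $u_1$ is nonconstant. We must
prove:
\begin{equation}\label{7.3}
\text{if }\phi\ne0,\text{ then }\mu=0\text{ and }\phi\in\cT_u+i\cT_u .
\end{equation}

The group $G$ is compact, since it preserves a compact leaf. Replace $K$ by its average
over $G$. The difference lies in $\fs$, so \eqref{2.1} is preserved. The difference also
generates a unitary group commuting with the new $L_\mu$, so the center spaces do not
change. After an isometry, $K\in\fa$, and $G$ normalizes $\fa$. The normalizer of $\fa$
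is a Lie group with finitely many components. Its compact subgroups can be conjugated
into a maximal one, and hence fall into countably many conjugacy classes \cite{Pa60}.

There are also only countably many choices of $\Gamma$, $\mu$, $\varrho_0$, and of the
ordering of the components. The list in Section \ref{s3} consists of all systems built
from these data, with representatives $G$ of the conjugacy classes, with any finite
number of parameters, and with $\varrho$ any real representation composed of images of
$\varrho_0^{\pm1}$ under isometries of the lattice.

{\it Step 3. Nondegeneracy within the symmetry class.}
Let $\fa^G$ be the $G$-invariant part of $\fa$. On $G$-invariant functions, with constants
allowed at the ends, consider
\[
\cA(\dot u,\dot K)=L\dot u+\dot Ku,\qquad\dot K\in\fa^G .
\]
This operator is Fredholm of index $\dim\fa^G$. As $f$ is regular, its range contains every
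$h(u)$. Suppose a nonzero functional annihilates the range. Since the $f'(u_\infty)$ are
invertible, its restriction to $L^2$ is nonzero. It is given by an invariant $\chi$ with
$L^*\chi=0$ that satisfies \eqref{5.1} with $V=0$. This contradicts Theorem \ref{t7.1}.

So $\cA$ is onto. Counting dimensions, its kernel is spanned by the vectors $(Yu,0)$ with
$Y\in\fa^G$ and $(0,Y)$ with $Y\in\fa^G\cap\fs$.

{\it Step 4. A center space yields an obstruction.}
Let $\cH$ be the sum of the spaces of $\varrho'$-periodic $L^2$ functions, where $\varrho'$
runs through the finitely many images of $\varrho_0^{\pm1}$ under $\wG$. Its inner product is
the integral over $\bbR^{d_0}$ combined with the mean over the other variables, and we
normalize $\int_M$ accordingly. The group $\wG$ acts unitarily on $\cH$ and commutes with
$L_\mu$.

Decompose the real center space of $L_\mu$ in $\cH$ into summands indecomposable under
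$\wG$ and $L_\mu$. Let $E$ be one of them, and $\Pi$ the associated projection onto $E$,
which commutes with $\wG$ and $L_\mu$. Put $V=E^*$ and $N=(L_\mu|_E)^\top$, and define
$\varphi$ and $\psi$ by
\[
\varphi(x)(e)=e(x)\quad(e\in E),\qquad(\psi^y,F)_{\cH}=y(\Pi F)\quad(y\in V).
\]
They are equivariant and satisfy \eqref{3.1} and the first equation in \eqref{3.2}.
The map $y\mapsto\psi^y$ is injective, and $\int_M\langle\psi,C\varphi\rangle=\tr C$ for
each $C$ commuting with $\varrho(\Lambda)$.

Since $N$ is real with imaginary spectrum, $\tr N=0$. Apply regularity to the system
\eqref{2.1}, \eqref{3.1} with $u$ and $K$ invariant under $G$. Pair the linearization of
\eqref{3.1} with $\psi$. For each $h$ we obtain $(\dot u,\dot K)$ such that
\begin{equation}\label{7.4}
\cA(\dot u,\dot K)=-h(u),\qquad
\ell(\dot u,\dot K)+\int_M\langle\psi,h'(u)\varphi\rangle=\tr\dot N=0,
\end{equation}
where $\ell(\dot u,\dot K)=\int_M\langle\psi,f''(u)(\dot u,\varphi)+\dot K\varphi\rangle$.

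The functional $\ell$ vanishes on $\ker\cA$. Indeed, for $Y\in\fa^G$ we have
$f''(u)(Yu,\varphi)=-(L_\mu-N)Y\varphi$, so $\ell(Yu,0)=0$. If also $Y\in\fs$, then
$\ell(0,Y)=\tr d\varrho(Y)=0$. Hence $-\ell$ is the composition of $\cA$ with a bounded
functional. On $L^2$ that functional is represented by an invariant function $\chi$.
Testing with compactly supported $\dot u$ gives the second equation in \eqref{3.2}, and
then $\chi\in\cX^m$ for all $m$. Now \eqref{7.4} is exactly \eqref{5.1}.

{\it Step 5. Conclusion.}
By Theorem \ref{t7.1}, each $e\in E$ equals $Yu$ for some $Y\in\fe$. Let $S$ be the linear
part of $Y$. For $\lambda\in\Lambda$ and $j\in\bbZ$,
\[
e(x+j\lambda)=e(x)+j\,(S\lambda)\cdot\nabla u(x).
\]
As $e$ is bounded and $\fs$ contains no translation, $S\lambda=0$. Hence $Y\in\fg$ and
$E\subset\cT_u$.

Finally, write $L_\mu(Yu)=\tilde Yu$. By Lemma \ref{l2.3}\,$(iii)$, the field
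$\tilde Y-[K,Y]+\mu D_1Y$ annihilates $u_1$. So it lies in $\fs$, by
Lemma \ref{l4.3}\,$(iii)$ in Case II and trivially in Case I. Thus $L_\mu$ acts on
$E\subset\fg/\fs$ as $\ad K-\mu D_1$. The eigenvalues of this map have real part
$-\mu D_1$, and so $\mu=0$. This proves \eqref{7.3}, and with it Theorem \ref{main}.
\hfill$\square$

\end{document}
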